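\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hY}{\widehat Y}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}

\begin{document}
\begin{center}
\Large\textbf{Non-degeneracy of the directed polymer martingale\\
in the heavy-tailed case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The normalised partition function of a directed polymer is a martingale
with mean one. For every dimension $d\ge3$ we determine how heavy the
environment may be if the limit is to be non-trivial. On the lattice, with
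weights $1+\beta\eta$, a weak disorder phase exists if and only if
$\E\,\eta_+^{1+2/d}\log(1+\eta_+)<\infty$. For the continuum polymer in
L\'evy noise with jump measure $\lambda$, which is the polymer form of the
multiplicative stochastic heat equation, the answer is given by
$J=\limsup_{\varepsilon\to0}\log(1/\varepsilon)
\int_0^\varepsilon z^{1+2/d}\lambda(dz)$.
The limit is positive for all $\beta$ if $J=0$ and vanishes for all $\beta$
if $J=\infty$. Otherwise there is a phase transition in $\beta$.
We exhibit the clusters of big jumps which destroy the limit.
\end{abstract}

\section{Introduction}

Let $S_n$ be the simple random walk on $\Z^d$, $d\ge3$, and put
$p_n(x):=\Pr\{S_n=x\}$. Let $Y_{n,x}$, $n\ge1$, $x\in\Z^d$, be independent
copies of a random variable $Y\ge0$ with $\E Y=1$. The partition function
of the directed polymer is
$$
W_n:=\sum_{x_1,\ldots,x_n}\ \prod_{i=1}^n p_1(x_i-x_{i-1})Y_{i,x_i},
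\qquad x_0=0.
$$
It is a non-negative martingale. We speak of {\it weak disorder} if $W_n$
converges in $L^1$, and of {\it very strong disorder} if
$\limsup n^{-1}\log W_n<0$ a.s.

The continuum version is defined as follows. Let $\lambda$ be a measure on
$(0,1]$ with $\int z^2\lambda(dz)<\infty$, and let $\omega$ be a Poisson
process on $(0,\infty)\times\R^d\times(0,1]$ with intensity
$ds\,dx\,\lambda(dz)$. Fix $t,\beta>0$. Put
$\rho(s,x):=(2\pi s)^{-d/2}e^{-|x|^2/2s}$,
$\kappa_\varepsilon:=\int_{(\varepsilon,1]}z\lambda(dz)$ and
\begin{equation}\label{def.Z}
Z^\varepsilon:=e^{-\beta\kappa_\varepsilon t}
\sum\ \prod_{i=1}^n\beta z_i\,\rho(t_i-t_{i-1},x_i-x_{i-1}),
\qquad (t_0,x_0)=(0,0).
\end{equation}
The sum is over all {\it chains} of $n\ge0$ points $(t_i,x_i,z_i)$ of
$\omega$ with $t_1<\ldots<t_n\le t$ and all $z_i>\varepsilon$. The
point-to-point version $Z^\varepsilon(x)$ has the extra factor
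$\rho(t-t_n,x-x_n)/\rho(t,x)$ in each term. The function
$\rho(t,x)Z^\varepsilon(x)$ is the fundamental solution of the stochastic
heat equation
$$
\partial_tu=\tfrac12\Delta u+\beta u\,\xi^\varepsilon,
$$
where $\xi^\varepsilon$ is the centred L\'evy noise made of the jumps
larger than $\varepsilon$. As $\varepsilon\downarrow0$, both
$Z^\varepsilon$ and $Z^\varepsilon(x)$ are martingales with mean one. We
denote their a.s.\ limits by $Z$ and $Z(x)$. Jumps larger than $1$ raise a
separate question of finiteness, answered in \cite{BL}, and we leave them
out.

We ask for necessary and sufficient conditions on the tail of $Y$, and on
$\lambda$ near zero, for these martingales to have non-trivial limits. In
other words, we look for the polymer counterpart of the Kesten--Stigum
condition.

Weak disorder was first established by Imbrie and Spencer \cite{IS} and
Bolthausen \cite{Bo}, under a bound on $\E Y^2$. The fractional moment
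method of Evans and Derrida \cite{ED} works with $\E Y^p$ for
$p>1+2/d$. Viveros \cite{V} considered $Y=1+\beta\eta$ with
$\Pr\{\eta>x\}\sim cx^{-\gamma}$, and proved that weak disorder occurs for
small $\beta$ exactly when $\gamma>1+2/d$. This leaves open what happens
near the critical exponent, and gives no criterion for a general law.

The continuum polymer was constructed by Berger and Lacoin \cite{BL}, who
showed that $Z=0$ if $\int z^{1+2/d}\lambda(dz)=\infty$. Berger, Chong and
Lacoin \cite{BCL} proved that $Z>0$ if
\begin{equation}\label{BCL}
\int z^{1+2/d}|\log z|\,\lambda(dz)<\infty .
\end{equation}
These two papers give the exact condition for $d=1,2$. For $d\ge3$ they
leave a logarithmic gap which, to our knowledge, has remained open.
(The related zero-temperature problem, linear growth of last-passage
times and greedy lattice animals, was recently solved in \cite{BSV}.)

We start with the lattice. Put
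$$
I(Y):=\E\,Y^{1+2/d}\log^+Y .
$$

\begin{theorem}\label{thm:lattice}
There exist constants $0<c_d<C_d<\infty$, depending on $d$ only, with the
following property. If $I(Y)<c_d$, then weak disorder holds. If
$I(Y)>C_d$, then very strong disorder holds.
\end{theorem}

\begin{corollary}\label{cor:lattice}
Let $Y=1+\beta\eta$, where $\eta\ge-1$, $\E\eta=0$ and $\beta\in(0,1]$. If
$$
\E\,\eta_+^{1+2/d}\log(1+\eta_+)<\infty,
$$
then weak disorder holds for all sufficiently small $\beta$. Otherwise very
strong disorder holds for every $\beta$.
\end{corollary}

One might now expect \eqref{BCL} to be the exact condition in the
continuum. It is not. Put
$$
J(\lambda):=\limsup_{\varepsilon\downarrow0}\ \log\frac1\varepsilon
\int_{(0,\varepsilon]}z^{1+2/d}\lambda(dz)\in[0,\infty].
$$

\begin{theorem}\label{thm:cont}
There exist constants $0<c_d'<C_d'<\infty$, depending on $d$ only, such
that the following holds for all $t>0$ and $x\in\R^d$. If
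$\beta^{1+2/d}J(\lambda)<c_d'$, then $Z^\varepsilon$ and $Z^\varepsilon(x)$
converge in $L^1$ and their limits are a.s.\ positive. If
$\beta^{1+2/d}J(\lambda)>C_d'$, then $Z=Z(x)=0$ a.s.
\end{theorem}

\begin{corollary}\label{cor:cont}
The limit $Z$ is non-trivial for every $\beta>0$ if and only if
$J(\lambda)=0$. It is non-trivial for some $\beta>0$ if and only if
$J(\lambda)<\infty$.
\end{corollary}

Thus, when $0<J(\lambda)<\infty$, the existence of the continuum polymer
depends on the coupling constant. Theorems \ref{thm:lattice} and
\ref{thm:cont} locate the transition up to a factor depending on $d$; we do
not find its exact position. Nor do we discuss the sense in which the limit
solves the untruncated heat equation.

\begin{example}
Let $\Pr\{\eta>x\}\sim x^{-1-2/d}\log^{-\gamma}x$ and
$\lambda(dz)=z^{-2-2/d}\log^{-\gamma}(e/z)\,dz$.

For $\gamma>2$ the lattice model has a weak disorder phase, and $Z>0$ for
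all $\beta$. For $\gamma<2$ both models degenerate for all $\beta$. This
includes the range $1<\gamma<2$, where the moments of order $1+2/d$ are
finite.

For $\gamma=2$ the two models differ. The lattice model is in very strong
disorder for every $\beta$. In the continuum $J(\lambda)=1$, so $Z>0$ for
small $\beta$ and $Z=0$ for large $\beta$. If we divide this density by
$\log\log(e^e/z)$, then $Z>0$ for all $\beta$, although \eqref{BCL} fails.
\end{example}

Our approach has a parallel in the work of Denisov, Korshunov and Wachtel
\cite{DKW} on Galton--Watson processes with mean $m$ and a heavy offspring
tail $\overline F$. There the martingale becomes large through one big
jump, whose required size depends on its generation. This produces the
series $\sum m^k\overline F(m^{k+1}x)$. In their borderline case, all other
configurations are controlled by passing truncated moments from one
generation to the next, with summable errors. For the polymer, about
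$n^{d/2}$ sites share the mass at time $n$. The series becomes
$\sum n^{d/2}\Pr\{Y>n^{d/2}\}$, and it converges if and only if
$\E Y^{1+2/d}<\infty$. We too use truncated moments, with dyadic time scales in
the role of generations.

The new feature is that big jumps merge. Informally, jumps of sizes
$w\ge w'$ at time distance $s$ act as one jump of size $ww's^{-d/2}$, which
exceeds both of them when $s<(w')^{2/d}$. Along the polymer path, a jump
enters the series through the power $2/d$ of its size, and
$$
(ww's^{-d/2})^{2/d}=(ww')^{2/d}/s .
$$
So the integral over $s$ is logarithmic. On the lattice $s\ge1$, which
gives a factor $\log w'$. In the continuum only merged jumps smaller than
one matter, which gives a factor $\log(1/w)$. This explains why the two
criteria differ.

Several ingredients are borrowed. Conditioning on the size-biased
path is Birkner's method \cite{Bi}. The recursion \eqref{rec} below is the
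hierarchical pinning model of Derrida, Hakim and Vannimenus \cite{DHV}. For
its max-type simplification \cite{DR}, a criterion of $L\log L$ type goes
back to Collet, Eckmann, Glaser and Martin \cite{CEGM}, and this suggested
the form of Theorem \ref{thm:lattice}. That weak disorder excludes tails
heavier than $x^{-1-2/d}$ is an idea of Junk and Lacoin, see \cite{JL}. The
inequality \eqref{riccati} is a discrete form of the Riccati inequality in
Hille's non-oscillation test \cite{H}. Randomly shifted dyadic grids are a
standard device of harmonic analysis. None of the cited results is needed
in the proofs.

In Section \ref{sec:prelim} we recall size-biasing. Section \ref{sec:lower}
gives lower bounds for the size-biased probabilities of clusters of big
jumps; they force the limits to vanish. In Section \ref{sec:upper} we bound
the size-biased partition function by a hierarchical one, whose truncated
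moments are estimated in Section \ref{sec:trunc}. The theorems are deduced
in Section \ref{sec:proofs}.

\section{Preliminary results on size-biasing}\label{sec:prelim}

Throughout the paper
$$
\theta:=2/d\in(0,1),\qquad b:=2^{d/2}>2,\qquad\text{so that }b^\theta=2 .
$$
The letters $c$ and $C$ denote positive constants depending on $d$ only.

In the lattice model, let $\hY,\hY_1,\hY_2,\ldots$ be independent with law
$y\Pr\{Y\in dy\}$. Let $\hP$ be the law of the environment in which
$Y_{n,S_n}$ is replaced by $\hY_n$ for every $n$, the walk $S$ being
independent of all the weights. Summing over paths, we get
$\hP(H)=\E\{W_n;H\}$ for every event $H$ determined by the times up to $n$.

In the continuum, let $\nu$ be the image of $\beta z\lambda(dz)$ under
$z\mapsto\beta z$. Let $\Pi$ be a Poisson process on $\R\times(0,\infty)$
with intensity $ds\,\nu(dw)$, and $B$ a Brownian motion, with $\omega$,
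$\Pi$, $B$ independent. Let $\hP$ be the law of $\omega$ with the points
$(s,B_s,w/\beta)$ added, for all $(s,w)\in\Pi$ with $0<s\le t$. The Mecke
formula applied to \eqref{def.Z} gives $\hP(H)=\E\{Z^\varepsilon;H\}$ for
every $H$ determined by the points with $z>\varepsilon$. The same holds for
$Z^\varepsilon(x)$ if $B$ is a Brownian bridge from $0$ to $x$. In both
models, the path together with the inserted weights is called the
{\it spine}. We also put
\begin{equation}\label{mu}
\mu(x):=\int_{(0,x]}w^\theta\nu(dw),\qquad\text{so that}\qquad
\limsup_{x\downarrow0}\mu(x)\log\frac1x=\beta^{1+\theta}J(\lambda).
\end{equation}

The Mecke formula and the Chapman--Kolmogorov equation also give the
following {\it averaging rule}. Averaging \eqref{def.Z} over the points of
$\omega$ with $z$ in a given set removes these points together with their
share of $\kappa_\varepsilon$. The martingale property is a special case.

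Given a set of marked times $(s,w)$, define
$$
R(t):=\sum\ \prod_{i=1}^n w_i\bigl(4(t_i-t_{i-1})\bigr)^{-d/2},\qquad t_0=0,
$$
where the sum is over all chains $(t_i,w_i)$ of $n\ge0$ marked times with
$0<t_1<\ldots<t_n\le t$. Let $R^\circ(t)$ be the same sum with the extra
factor $(4(t-t_n))^{-d/2}$. Fix $C_0$ such that
$p_n(x)\le C_0(4n)^{-d/2}$ for all $n\ge1$ and $x$.

\begin{proposition}\label{p:ui}
{\rm(i)} Give each integer time $n$ the mark $C_0(\hY_n-1)^+$. If
$\sup_tR(t)<\infty$ a.s., then weak disorder holds.

{\rm(ii)} Take $\Pi$ as the set of marked times. If $R(t)$ and $R^\circ(t)$
are a.s.\ finite, then $Z^\varepsilon$ and $Z^\varepsilon(x)$ converge in
$L^1$ to a.s.\ positive limits.
\end{proposition}

\begin{proof}
(i) Given the spine, the mean of $W_n$ under $\hP$ is the average, over an
independent walk $S'$, of the product of those $\hY_i$, $i\le n$, for which
$S_i'=S_i$. Bound $\hY_i$ by $1+(\hY_i-1)^+$ and expand the product. The
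result is at most $R(n)$. By the conditional Markov inequality,
$$
\E\{W_n;W_n>y\}=\hP\{W_n>y\}\le\E\min\bigl(1,\sup_tR(t)/y\bigr).
$$
The right side tends to $0$ as $y\to\infty$, so $W_n$ is uniformly
integrable.

(ii) By the averaging rule, the mean of $Z^\varepsilon$ given the spine is
the sum in \eqref{def.Z} over the chains of spine points, without the
exponential factor. Since $\rho(s,\cdot)\le(4s)^{-d/2}$, it is at most
$R(t)$. For $Z^\varepsilon(x)$ the bound is $R^\circ(t)/\rho(t,x)$. Uniform
integrability follows as in (i).

For positivity, let $Z_\delta$ be the limit built only from the points with
$z\le\delta$. Dropping the other chains gives
$Z\ge e^{-\beta\kappa_\delta t}Z_\delta$. By the averaging rule and
convergence in $L^1$, $Z_\delta$ is the conditional mean of $Z$ given the
points with $z\le\delta$. Backward martingale convergence and Kolmogorov's
zero-one law yield $Z_\delta\to\E Z=1$ as $\delta\downarrow0$. Hence $Z>0$
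a.s. The same argument applies to $Z(x)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we construct events which are likely under $\hP$ and
unlikely under $\Pr$. On the lattice they come from long chains in which
every big weight pays for the time gap before it.

\begin{lemma}\label{l:lower.lattice}
There exists $C$ such that $I(Y)>C$ implies very strong disorder.
\end{lemma}

\begin{proof}
Since $|S_j|\le2\sqrt j$ with probability at least $3/4$, H\"older's
inequality gives $\sum_xp_j(x)^{1+\theta}\ge c_1/j$ with $c_1=c_1(d)>0$.

First we find an integer $m$, a number $y_0\ge1$ and Borel sets
$G_1,\ldots,G_m\subset[1,y_0]$ such that
\begin{equation}\label{G}
\sum_{j<m}\Pr\{\hY\in G_j\}\le\frac12,\qquad
\sum_{j\le m}\frac1j\,\E\{\hY^\theta;\hY\in G_j\}\ge\frac8{c_1}.
\end{equation}
Put $L:=1+8/c_1$. If $\E\hY^\theta>L$, take $m=1$ and $G_1=[1,y_0]$ with
$y_0$ large. Otherwise take $G_j:=\{y\le y_0:y^\theta\ge2Lj\}$. Then the
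first sum is at most $\E\hY^\theta/2L\le1/2$. As $m,y_0\to\infty$, the
second sum increases to a limit not smaller than
$$
\E\,\hY^\theta\log^+(\hY^\theta/2L)\ge\theta I(Y)-L\log(2L).
$$
This exceeds $8/c_1$ if $C$ is large. In the rest of the proof, $K$ denotes
constants which may depend on $d$, $m$ and $y_0$.

Next we build a cluster. A {\it step} is a triple $(j,x,y)$ with $j\le m$,
$p_j(x)>0$ and $y\in G_j$. Its {\it gain} is
$yp_j(x)\in[(2d)^{-m},y_0]$. Let $\pi$ be the measure
$p_j(x)\Pr\{\hY\in dy\}$ on the set of steps. By \eqref{G}, the
$\pi$-integral of the $\theta$th power of the gain is at least $8$. The
product of $k$ gains ranges over at most $Kk$ dyadic intervals. So there is
$v\le y_0^k$ such that the set of $k$-step sequences with product of gains
in $[v,2v)$ has $\pi^{\otimes k}$-measure $a$, where
\begin{equation}\label{av}
av^\theta\ge8^k/(Kk).
\end{equation}
Let $H$ be the event that there are sites $(n_i,x_i)$, $1\le i\le k$, for
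which the triples $(n_i-n_{i-1},x_i-x_{i-1},Y_{n_i,x_i})$ form a sequence
from this set; here $(n_0,x_0)=(0,0)$. It is determined by the times up to
$mk$. The measure $\Pr\{Y\in dy\}$ equals $\pi$ divided by the gain, so the
union bound gives $\Pr(H)\le a/v$.

Along the spine, let $n_i$ be the first $n\in(n_{i-1},n_{i-1}+m]$ with
$\hY_n\in G_{n-n_{i-1}}$, if there is one. By the first inequality in
\eqref{G}, each successive step has conditional (defective) law at least
$\pi/2$. Hence the spine alone realises $H$ with probability at least
$r:=2^{-k}a$. From \eqref{av} we get
\begin{equation}\label{PH}
e^{-Kk}\le r\le1,\qquad
\Pr(H)\le a\bigl(Kka8^{-k}\bigr)^{d/2}\le(Kk)^{d/2}4^{-k}r^{1+d/2}.
\end{equation}

Finally we use the cluster as one big jump. Put $n:=mk\lceil k^2/r\rceil$
and $N:=kn$. Let $F$ be the event that, for each $i=0,\ldots,k-1$, the
environment shifted by $(s,x)$ belongs to $H$ for some multiple $s$ of $mk$
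in $[in,(i+1)n)$ and some $x$ with $|x|_\infty\le k\sqrt N$. Different $i$
involve disjoint sets of times. By \eqref{PH}, for large $k$,
$$
\Pr(F)\le\bigl(n(3k\sqrt N)^d\,\Pr(H)\bigr)^k
\le(Kk^K4^{-k})^k\le e^{-k^2}.
$$
Under $\hP$, the trials made by the spine from the points $(s,S_s)$ are
independent. Together with the maximal Azuma inequality for the coordinates
of $S$, this gives
$$
\hP(F^c)\le k(1-r)^{k^2/r}+2de^{-k^2/2}\le ke^{-k^2}+2de^{-k^2/2}.
$$
By the Cauchy--Schwarz inequality,
$\E\sqrt{W_N}\le\Pr(F)^{1/2}+\hP(F^c)^{1/2}\le e^{-k^2/5}$ for large $k$.
Since $N\le e^{Kk}$, we can fix $k$ such that
$q:=(2N+1)^d\,\E\sqrt{W_N}<1$.

As in \cite{CV}, decompose $W_{jN}$ according to the positions at times
$N,2N,\ldots,jN$. Subadditivity of the square root gives
$\E\sqrt{W_{jN}}\le q^j$. The sequence $\E\sqrt{W_n}$ is non-increasing, so
it decays exponentially. The Borel--Cantelli lemma completes the proof.
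\end{proof}

In the continuum a cluster has to stay small, and we build it by repeated
pairing. We first remove the space variable. Put
$$
f(s):=c_0s^{-d/2},\qquad c_0:=e^{-d}(2\pi)^{-d/2}.
$$
A {\it pattern} is a finite sequence $\sigma=((t_i,w_i))_{1\le i\le n}$
with increasing times. For a measurable set $\T$ of patterns put
$$
X(\sigma):=\prod_{i=1}^nw_i\prod_{i=2}^nf(t_i-t_{i-1}),\qquad
e(\T):=\sum_n\int_\T\frac1{X(\sigma)}\prod_{i=1}^ndt_i\,\nu(dw_i).
$$
All sets of patterns below have marks bounded away from zero.

\begin{lemma}\label{l:test}
If the patterns of $\T$ lie in $(0,s]$ and $s\le t$, then
$$
\E\min(Z,1)\le\Pr\{\Pi\text{ contains no pattern of }\T\}
+2\bigl(e(\T)/f(s)\bigr)^{1/3}.
$$
\end{lemma}

\begin{proof}
For $\gamma\ge0$, let $H$ be the event that $\omega$ contains a chain whose
pattern $\sigma=((t_i,\beta z_i))_{i\le n}$ is in $\T$ and for which
\begin{equation}\label{gauss}
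\sum_{i=1}^n\frac{|x_i-x_{i-1}|^2}{2(t_i-t_{i-1})}\le dn+\gamma .
\end{equation}
For such a chain the product in \eqref{def.Z} is at least
$e^{-\gamma}f(s)X(\sigma)$. Bound the indicator of the chain by the ratio
of these two quantities, apply the Mecke formula and integrate out the
$x_i$. This gives $\Pr(H)\le e^\gamma e(\T)/f(s)$.

If $\Pi$ contains a pattern of $\T$, select one without looking at $B$. For
the corresponding chain on the spine, the left side of \eqref{gauss} is
distributed as $\chi^2_{dn}/2$. As $\E e^{\chi^2_{dn}/4}=2^{dn/2}$,
inequality \eqref{gauss} fails with probability at most $e^{-\gamma/2}$.
For small $\varepsilon$ we have
$\E\min(Z^\varepsilon,1)\le\Pr(H)+\hP(H^c)$. Let $\varepsilon\downarrow0$
and take $e^{-3\gamma/2}=e(\T)/f(s)$. If this ratio exceeds $1$, there is
nothing to prove.
\end{proof}

Let $\ell>0$ and let $n$ be a power of two. An {\it $(\ell,n)$-system}
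assigns to every integer $y\in(8n,9n]$ a set $\T_y$ of patterns in
$(0,\ell]$ and an event $E_y$, determined by $\Pi$ on $(0,\ell]$, such
that:
\begin{itemize}
\item[(a)] the $E_y$ are disjoint, and on $E_y$ the process $\Pi$ contains
a pattern of $\T_y$;
\item[(b)] $e(\T_y)\le b^{-y}\ell^{-d/2}q_y$, where $q_y:=\Pr(E_y)$.
\end{itemize}
One may think of $E_y$ as a jump of size $b^y\ell^{d/2}$. The {\it mass} of
the system is $A:=n\sum_y2^yq_y$. The system is {\it sparse} if
$\sum_yq_y\le2^{-7n-1}$. Fix an integer $r\ge2$ with $b^r\ge2/c_0$, and put
$c_*:=2^{-r-5}$.

\begin{lemma}\label{l:merge}
If there is a sparse $(\ell,n)$-system of mass $A$ and $n\ge r$, then there
is a $(2^{7n}\ell,n/2)$-system of mass at least $c_*A^2$.
\end{lemma}

\begin{proof}
Divide $(0,2^{7n}\ell]$ into $N:=2^{7n}$ blocks of length $\ell$. A block
has {\it type} $y$ if the corresponding shift of $E_y$ occurs. For integers
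$y''\in(4n,9n/2]$ and $y,y'\in(8n,9n]$ put
$$
v:=y+y'-y''-7n-r .
$$
Then $2\le v\le7n-2$. Call $(y,y',i,i')$ {\it admissible} for $y''$ if
$1\le i<i'\le N$ and $2^{v-1}\le i'-i<2^v$. For given $y,y',y''$ there are
at least $2^{v-2}N$ such pairs $(i,i')$. A quadruple is admissible for at
most one $y''$, because $i'-i$ determines $v$.

Let $E''_{y''}$ be the union, over the admissible quadruples, of the events
that block $i$ has type $y$, block $i'$ has type $y'$, and no other block
has a type. All these events are disjoint. By sparseness each has
probability at least $q_yq_{y'}/2$. Let $\T''_{y''}$ consist of the
concatenations of a pattern of $\T_y$ shifted to block $i$ and a pattern of
$\T_{y'}$ shifted to block $i'$, again over the admissible quadruples. Then
(a) holds.

The time gap between the two parts is at most $2^v\ell$. Summing over the
admissible quadruples, we obtain
\begin{align*}
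e(\T''_{y''})&\le\sum\frac{e(\T_y)e(\T_{y'})}{f(2^v\ell)}
\le\frac{\ell^{-d/2}}{c_0}\sum b^{v-y-y'}q_yq_{y'}\\
&\le\frac{2b^{-r}}{c_0}\,b^{-y''}(2^{7n}\ell)^{-d/2}\,\Pr(E''_{y''}),
\end{align*}
which gives (b). Finally, for each of the $n/2$ values of $y''$,
$$
2^{y''}\Pr(E''_{y''})\ge\sum_{y,y'}2^{y''+v+7n-3}q_yq_{y'}
=2^{-r-3}(A/n)^2 .
$$
So the new mass is at least $(n/2)^22^{-r-3}(A/n)^2=c_*A^2$.
\end{proof}

\begin{lemma}\label{l:lower.cont}
There exists $C$ such that $\beta^{1+\theta}J(\lambda)>C$ implies $Z=0$
a.s.
\end{lemma}

\begin{proof}
Put $A_0:=2/c_*$, $\Delta_s:=(b^{-s},b^{1-s}]$ and $\nu_s:=\nu(\Delta_s)$.
We claim that, if $C$ is large, there are arbitrarily large powers of two
$n_0$ such that, for some integer $j\in[32,64)$,
\begin{equation}\label{window}
\sum_{jn_0\le s<(j+1)n_0}2^{-s}\nu_s\ge4A_0/n_0 .
\end{equation}
Indeed, as $n_0$ and $j$ vary, these windows cover all integers $s\ge32$.
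If \eqref{window} failed for all large $n_0$, then for large $s$ we would
have $\mu(b^{1-s})\le2\sum_{s'\ge s}2^{-s'}\nu_{s'}\le2^{15}A_0/s$. By
\eqref{mu}, this would bound $\beta^{1+\theta}J(\lambda)$ by a constant
depending on $d$ only.

Take such $n_0$ and $j$. Put $k:=(j+9)n_0+1$, $\ell_0:=2^{-k}$ and
$s(y):=k-1-y$. As $y$ runs through $(8n_0,9n_0]$, $s(y)$ runs through the
window in \eqref{window}. Since $2^y\ell_0=2^{-s(y)-1}$, we can choose
$\ell'\le\ell_0$ with
$$
n_0\sum_y2^y\ell'\nu_{s(y)}=2A_0 .
$$
Let $\T_y$ be the set of one-point patterns in
$(0,\ell']\times\Delta_{s(y)}$. Let $E_y$ be the event that $\Pi$ has
exactly one point in $(0,\ell']\times\bigcup_{y'}\Delta_{s(y')}$, and that
its mark lies in $\Delta_{s(y)}$. For large $n_0$ the expected number of
points in this region is less than $\log2$, so $q_y\ge\ell'\nu_{s(y)}/2$.
The marks in $\Delta_{s(y)}$ exceed $b^{y+1}\ell_0^{d/2}$ and $b>2$, so (b)
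holds. We have obtained an $(\ell_0,n_0)$-system of mass at least $A_0$.

Apply Lemma \ref{l:merge} for as long as the current system is sparse. The
$i$th system has $n_i=2^{-i}n_0$, and its mass $A_i$ satisfies
$c_*A_i\ge2^{2^i}$. If it is sparse, then
$A_i\le n_i2^{2n_i}\le2^{3n_i}$. Hence $2^i\le3n_i$, that is,
$n_i\ge\sqrt{n_0/3}$. So for large $n_0$ the condition $n_i\ge r$ holds at
every application, and the procedure stops. It ends with an
$(\ell,n)$-system which is not sparse, where
$$
\sqrt{n_0}/4\le n\le n_0,\qquad\ell\le2^{14n_0}\ell_0 .
$$

In this system $q_y\ge2^{-7n-1}/n$ for some $y$. Put
$N:=\lceil n/q_y\rceil\le3n^22^{7n}$, and let $\T$ be the union of the
shifts of $\T_y$ to the first $N$ blocks of length $\ell$. Since
$k\ge41n_0$, we have $N\ell\le3n_0^22^{-20n_0}\le t$ for large $n_0$. The
probability that $\Pi$ contains no pattern of $\T$ is at most
$(1-q_y)^N\le e^{-n}$. By (b),
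$$
\frac{e(\T)}{f(N\ell)}\le\frac{Nq_y\,b^{-y}N^{d/2}}{c_0}
\le\frac{(n+1)(3n^2)^{d/2}}{c_0}\,b^{-n}.
$$
Both bounds tend to zero as $n_0\to\infty$. Lemma \ref{l:test} gives
$\E\min(Z,1)=0$.
\end{proof}

\section{Upper bounds: a reduction to a hierarchical recursion}
\label{sec:upper}

In this section and the next, the marked times are of one of two kinds.
\begin{itemize}
\item[(L)] They are the integers, with independent marks of law $\nu$ on
$[0,\infty)$. We put $k_0:=0$ and let $T_0$ have law $\nu$.
\item[(P)] They form a Poisson process with intensity $ds\,\nu(dw)$, where
$\nu$ is finite. Here $k_0$ is any negative integer. If an interval of
length $2^{k_0}$ contains exactly one point, $T_{k_0}$ is its mark;
otherwise $T_{k_0}:=0$.
\end{itemize}
In both cases $2^{-k_0}\Pr\{T_{k_0}\in\cdot\}\le\nu$ on $(0,\infty)$. For
$k\ge k_0$ define
\begin{equation}\label{rec}
T_{k+1}:=T_k+T_k'+b^{-k}T_kT_k',
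\end{equation}
where $T_k'$ is an independent copy of $T_k$. Put
$$
\Sigma_K:=\sup_{k_0}\sum_{k=k_0}^K\E\log(1+b^{-k}T_k),
$$
where in case (L) the only value of $k_0$ is $0$.

\begin{lemma}\label{l:hier}
Let $K\ge0$ be an integer with $2^K\ge t$. Then $\E\log R(t)\le\Sigma_K$.
In case {\rm(P)} we also have
$\E\log^+R^\circ(t)\le2\Sigma_K+\frac d2\log^+(2/t)$.
\end{lemma}

\begin{proof}
Let $V$ be independent of the marked times and uniform on $[0,2^K)$, or on
the integers of this interval in case (L). The intervals of {\it level}
$k\le K+1$ are the sets $[i2^k-V,(i+1)2^k-V)$, $i\in\Z$. One interval of
level $K+1$ contains $[0,t]$. For times $s<s'$ in it, let $D(s,s')$ be the
largest level at which they lie in different intervals. For fixed
$0\le s<s'\le t$ we have $\Pr\{D(s,s')\ge k\}\le(s'-s)2^{-k}$. Summing over
$k>\lceil\log_2(s'-s)\rceil$, we get
$\E_VD(s,s')\le\log_2(s'-s)+2$, where $\E_V$ is the mean over $V$. Thus
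\begin{equation}\label{kernel}
\bigl(4(s'-s)\bigr)^{-d/2}\le b^{-\E_VD(s,s')}.
\end{equation}

For a chain $\sigma$ put $F_\sigma:=\prod w_ib^{-D(t_{i-1},t_i)}$, and let
$F:=\sum_\sigma F_\sigma$, the sum being over the same chains as in $R(t)$.
Jensen's inequality gives
$\exp(\E_V\log F_\sigma-\E_V\log F)\le\E_V(F_\sigma/F)$. Summing over
$\sigma$ and using \eqref{kernel}, we obtain
\begin{equation}\label{RF}
\log R(t)\le\E_V\log F .
\end{equation}

Now fix $V$. For an interval $Q$ of the grid, let $T(Q)$ be the sum of
$\prod_{i\ge1}w_i\prod_{i\ge2}b^{-D(t_{i-1},t_i)}$ over the non-empty
chains in $Q$. If $Q$ has halves $Q'$ and $Q''$ of level $k$, then
$$
T(Q)=T(Q')+T(Q'')+b^{-k}T(Q')T(Q'').
$$
Let $Q_k$ be the interval of level $k$ containing $0$, and
$Q_k':=Q_{k+1}\setminus Q_k$. A chain starting at $0$ visits some of the
$Q_k'$ in increasing order of $k$, and it enters $Q_k'$ by a gap with
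$D=k$. Therefore
\begin{equation}\label{prod}
F\le\prod_{k\le K}\bigl(1+b^{-k}T(Q_k')\bigr).
\end{equation}

In case (L) the product is over $0\le k\le K$, and $T(Q_k')$ is distributed
as $T_k$. In case (P), a.s.\ for all sufficiently negative $k_0$, the
interval $Q_{k_0}$ contains no point and no interval of level $k_0$ in
$Q_{K+1}$ contains two. Then the product is over $k_0\le k\le K$, and
$T(Q_k')$ coincides with the copy of $T_k$ generated by \eqref{rec} from
level $k_0$. The first assertion follows from \eqref{RF}, \eqref{prod} and
Fatou's lemma.

Inequality \eqref{RF} holds also for $R^\circ(t)$, with the factor
$b^{-D(t_n,t)}$ included in $F_\sigma$. A chain from $0$ to $t$ has exactly
one gap of level $D(0,t)$, and $b^{-D(0,t)}\le(2/t)^{d/2}$. The part before
this gap is a chain starting at $0$. The part after it, read backwards, is
a chain starting at $t$. So the new $F$ is at most $(2/t)^{d/2}$ times two
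products of the form \eqref{prod}. This gives the second assertion.
\end{proof}

\section{Bounds for truncated moments}\label{sec:trunc}

We follow $T_k$ truncated at all the levels $b^j$, $j\in\Z$, at once. Put
$$
u_k(j):=2^{j-k}\,\E\min(b^{-j}T_k,1),\qquad
u(j):=2^j\int\min(b^{-j}w,1)\,\nu(dw).
$$
Then $u_{k_0}\le u$. The terms $u(j)$ play the role of the terms of the
one-big-jump series. Let $U_k(j):=\max_{k_0\le l\le k}u_l(j)$ and
$U(j):=\sup_kU_k(j)$. By the Markov inequality,
\begin{equation}\label{markov}
\Pr\{T_k>b^{j-1}\}\le b\,2^{k-j}u_k(j).
\end{equation}
Since $b>2$, the sequences
$$
g(v):=2^{-v}\min(b^v,1),\qquad h(v):=2^{-v}\log(1+b^v)
$$
are summable over $v\in\Z$. For the same reason, for all $w>0$,
\begin{equation}\label{geom}
\sum_j2^j\min(b^{-j}w,1)\le Cw^\theta,\qquad
\sum_j(1+j^+)2^j\min(b^{-j}w,1)\le Cw^\theta(1+\log^+w).
\end{equation}

\begin{lemma}\label{l:rec}
For all $j\in\Z$ and $k\ge k_0$,
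$$
U_{k+1}(j)\le u(j)+b^2\sum_{i,i'\le j}U_k(i)U_k(i')
\sum_{l=k_0}^kg(i+i'-j-l).
$$
\end{lemma}

\begin{proof}
The function $\varphi(x):=\min(b^{-j}x,1)$ is subadditive, and it equals
its maximum for $x\ge b^j$. Hence
$$
\varphi(T_{l+1})\le\varphi(T_l)+\varphi(T_l')
+\varphi(b^{-l}T_lT_l')\,{\bf 1}\{T_l\le b^j,\ T_l'\le b^j\}.
$$
Split the last term according to the events $T_l\in(b^{i-1},b^i]$ and
$T_l'\in(b^{i'-1},b^{i'}]$, where $i,i'\le j$. Take expectations, use
\eqref{markov} and multiply by $2^{j-l-1}$. We get
$$
u_{l+1}(j)\le u_l(j)+b^2\sum_{i,i'\le j}u_l(i)u_l(i')\,g(i+i'-j-l).
$$
It remains to sum over $l$.
\end{proof}

On the lattice only the levels $l\ge0$ occur, and this inequality closes in
a weighted $\ell^1$ norm.

\begin{lemma}\label{l:upper.lattice}
In case {\rm(L)} there exists $c$ such that
$\int w^\theta(1+\log^+w)\nu(dw)\le c$ implies $\sup_K\Sigma_K<\infty$.
\end{lemma}

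\begin{proof}
Put $\|u\|:=\sum_j(1+j^+)u(j)$. We have
$\sum_{l\ge0}g(v-l)\le C\min(1,(b/2)^v)$. Moreover, for $i\le i'$,
\begin{equation}\label{weights}
\sum_{j\ge i'}(1+j^+)\min\bigl(1,(b/2)^{i+i'-j}\bigr)
\le C(1+i^+)(1+(i')^+).
\end{equation}
Indeed, each of the $1+i^+$ terms with $j\le i'+i^+$ is at most
$2(1+(i')^+)$. The term with $j=i'+i^++s$, $s\ge1$, is at most
$(2+s)(1+(i')^+)(b/2)^{-s}$.

Lemma \ref{l:rec} and \eqref{weights} give
$\|U_{k+1}\|\le\|u\|+C_1\|U_k\|^2$ with $C_1=C_1(d)$. By \eqref{geom} we
have $\|u\|\le1/(4C_1)$ if $c$ is small. Induction then yields
$\|U_k\|\le2\|u\|$ for all $k$, so $\|U\|<\infty$. By \eqref{markov},
$$
\sum_{k\ge0}\E\log(1+b^{-k}T_k)\le b\sum_{k\ge0}\sum_iU(i)h(i-k)
\le C\|U\|<\infty .\qedhere
$$
\end{proof}

In the continuum all levels occur, and we use the tails of the sequences
instead.

\begin{lemma}\label{l:upper.cont}
There exists $c$ with the following property. Let $\nu$ be a measure on
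$(0,\infty)$ with $\int w\,\nu(dw)<\infty$, let $\mu$ be defined as in
\eqref{mu}, and suppose that $\limsup_{x\downarrow0}\mu(x)\log(1/x)<c$.
Then, for every $K$, the quantities $\Sigma_K$ of case {\rm(P)} are bounded
uniformly over all finite mark intensities $\nu'\le\nu$.
\end{lemma}

\begin{proof}
Let $T_k$ be defined by $\nu'$, and $u$ by $\nu$; Lemma \ref{l:rec} remains
true for this larger $u$. For integers $s\ge1$ put
$M(s):=\sum_{j\le-s}u(j)$ and $M_k(s):=\sum_{j\le-s}U_k(j)$. As $g$ is
summable, Lemma \ref{l:rec} gives
\begin{equation}\label{riccati}
M_{k+1}(s)\le M(s)+C_2\sum_{s'\ge s}M_k(s')^2
\end{equation}
with $C_2=C_2(d)$. Put $A:=1/(8C_2)$.

By \eqref{geom} and the trivial bound $\sum_{j\le-s}2^j=2^{1-s}$,
$$
M(s)\le C\int\min(w,b^{-s})^\theta\nu(dw)
\le C\sum_{i\le s}2^{i+1-s}\mu(b^{-i}).
$$
The function $\mu$ is bounded, because it is finite near zero and
$\int w\,\nu(dw)<\infty$. So, if $c$ is small, there is $s_0\ge1$ such that
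$M(s)\le A/s$ for all $s\ge s_0$. We have $M_{k_0}\le M$. If
$M_k(s)\le2A/s$ for all $s\ge s_0$, then \eqref{riccati} gives
$$
M_{k+1}(s)\le A/s+8C_2A^2/s=2A/s\quad\text{for all }s\ge s_0.
$$
By induction,
\begin{equation}\label{U}
\sum_{j\le-s_0}U(j)\le2A .
\end{equation}

It remains to deal with values of $T_k$ above $x_0:=b^{-s_0}$. Put
$\overline T_k:=\min(T_k,x_0)$ and
$L_k:=2^{-k}\,\E\log(1+T_k/x_0)$. Since $T/(1+T/x_0)\le\min(T,x_0)$, the
recursion \eqref{rec} implies
$$
1+\frac{T_{k+1}}{x_0}\le\Bigl(1+\frac{T_k}{x_0}\Bigr)
\Bigl(1+\frac{T_k'}{x_0}\Bigr)
\Bigl(1+\frac{b^{-k}\,\overline T_k\overline T{}'_k}{x_0}\Bigr).
$$
Take logarithms, and estimate the last factor by means of \eqref{markov}:
$$
L_{k+1}\le L_k+b^22^{s_0}\sum_{i,i'\le-s_0}U(i)U(i')\,h(i+i'+s_0-k).
$$
Hence, by \eqref{U}, for all $k\ge k_0$,
$$
L_k\le L:=x_0^{-1}\int w\,\nu(dw)+C2^{s_0}A^2 .
$$
Finally, $1+b^{-k}T_k\le(1+b^{-k}\overline T_k)(1+T_k/x_0)$. Using
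\eqref{markov} and \eqref{U} once more, we obtain
$$
\sum_{k=k_0}^K\E\log(1+b^{-k}T_k)
\le b\sum_{k\in\Z}\sum_{i\le-s_0}U(i)h(i-k)+\sum_{k\le K}2^kL
\le CA+2^{K+1}L .
$$
This bound depends neither on $k_0$ nor on $\nu'$.
\end{proof}

\section{Proofs of Theorems \ref{thm:lattice} and \ref{thm:cont}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem {\rm\ref{thm:lattice}}]
The second assertion is Lemma \ref{l:lower.lattice}. For the first, put
$w:=C_0(\hY-1)^+$. We have $y-1\le2\log y$ on $[1,2]$, and
$\E\log^+\hY\le I(Y)$. By Jensen's inequality,
$\E\{(\hY-1)^\theta;1<\hY\le2\}\le(2I(Y))^\theta$. On $\{\hY>2\}$ we have
$w^\theta(1+\log^+w)\le C\hY^\theta\log\hY$. Therefore
$$
\E\,w^\theta(1+\log^+w)\le C\bigl(I(Y)^\theta+I(Y)\bigr).
$$
If $I(Y)$ is small enough, Lemmas \ref{l:hier} and \ref{l:upper.lattice}
show that $\E\log R(t)$ is bounded in $t$. As $R(t)\ge1$ is non-decreasing,
$\sup_tR(t)<\infty$ a.s. Proposition \ref{p:ui}(i) gives weak disorder.
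\end{proof}

Corollary \ref{cor:lattice} follows. If the moment in it is finite, then
$I(1+\beta\eta)\to0$ as $\beta\to0$, by dominated convergence. If it is
infinite, then $I(1+\beta\eta)=\infty$ for every $\beta>0$.

\begin{proof}[Proof of Theorem {\rm\ref{thm:cont}}]
Let $\beta^{1+\theta}J(\lambda)$ be smaller than the constant of Lemma
\ref{l:upper.cont}. That lemma applies to $\nu$, by \eqref{mu} and because
$\int w\,\nu(dw)=\beta^2\int z^2\lambda(dz)<\infty$. Use it together with
Lemma \ref{l:hier} for the points of $\Pi$ with marks larger than $\delta$,
and let $\delta\downarrow0$. By monotone convergence, $\E\log R(t)$ and
$\E\log^+R^\circ(t)$ are finite. Proposition \ref{p:ui}(ii) gives the first
assertion.

Now let $\beta^{1+\theta}J(\lambda)$ exceed the constant of Lemma
\ref{l:lower.cont}, so that $Z=0$ a.s. Since
$Z^\varepsilon=\int Z^\varepsilon(x)\rho(t,x)\,dx$, Fatou's lemma gives
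$\E Z(x)=0$ for almost every $x$. The shear
$(s,y,z)\mapsto(s,y+sx/t,z)$ preserves the law of $\omega$ and transforms
$Z^\varepsilon(0)$ into $Z^\varepsilon(x)$. So the law of $Z(x)$ does not
depend on $x$, and $Z(x)=0$ a.s.\ for every $x$.
\end{proof}

Corollary \ref{cor:cont} is immediate from Theorem \ref{thm:cont}.

\end{document}
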